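\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}[theo]

\begin{document}

\title[The domination order and prescribed degrees]{The domination order of hyperbolic rational homology spheres and prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Soma, a closed oriented $3$-manifold maps with non-zero degree onto only finitely many hyperbolic manifolds. We prove a converse for rational homology spheres. Any finite system of hyperbolic targets and degrees that is closed under composition is the complete system of some hyperbolic rational homology sphere, apart from its self-maps. This determines, up to isomorphism, the partial order defined by degree one maps on hyperbolic rational homology spheres.

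As an application, we find all the sets of degrees of maps onto a fixed closed hyperbolic $3$-manifold, whatever its homology. In particular, every finite set of integers containing $0$ is the set of degrees between two closed hyperbolic $3$-manifolds.

\medskip\noindent{\bf R\'esum\'e.}
Nous d\'emontrons une r\'eciproque du th\'eor\`eme de finitude de Soma pour les sph\`eres d'homologie rationnelle hyperboliques de dimension $3$. Nous en d\'eduisons le type d'isomorphisme de l'ordre d\'efini sur ces vari\'et\'es par les applications de degr\'e un. Nous d\'ecrivons aussi tous les ensembles de degr\'es d'applications vers une vari\'et\'e hyperbolique ferm\'ee donn\'ee.
\end{abstract}

\maketitle

\section{Introduction}

Given closed connected oriented $3$-manifolds $M$ and $N$, let $D(M,N)$ be the set of degrees of maps $M\to N$. We say that $M$ dominates $N$ if $D(M,N)\neq\{0\}$. Gromov suggested ordering manifolds by domination (see \cite{BW}), and the basic problem is to describe what can lie below a given manifold.

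For lens space targets the problem is algebraic. Hayat-Legrand, Wang and Zieschang \cite{HWZ} showed that degree one maps onto lens spaces correspond to orthogonal summands of the linking pairing. Deloup \cite{De} encoded linking pairings by tables, characterized the tables that occur, and constructed manifolds with prescribed and proscribed lens space targets.

For hyperbolic targets, the general results known are restrictions. Each set $D(M,N)$ is finite \cite{Th}, and $M$ dominates only finitely many hyperbolic manifolds \cite{So}. Finiteness was extended to other targets in \cite{BRW,Liu}. In the opposite direction, Reid--Wang \cite{RW} and Boileau--Boyer \cite{BB} produced hyperbolic manifolds that are minimal for domination. Neofytidis, Wang and Wang \cite{NWW} asked which sets of integers are of the form $D(M,N)$. Costoya, Mu\~noz and Viruel \cite{CMV} realized every finite set containing $0$ by connected sums of circle bundles, with a target that depends on the set; see also \cite{NSTWW,Ne}.

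We show that, among hyperbolic rational homology spheres, finiteness and composition are the \emph{only} restrictions. One can prescribe finitely many targets together with their degrees and, at the same time, proscribe every other hyperbolic target and every other degree. The domination order on these manifolds is then isomorphic to an explicit combinatorial poset. For manifolds with positive first Betti number we prove less: we control any finite list of hyperbolic targets, but not all targets at once. This is enough to describe the sets $D(M,N)$ for each fixed closed hyperbolic $N$.

Our manifolds are large integral surgeries on one fibred knot in a connected sum of the targets. Several ideas come from earlier work. Boileau and Wang \cite{BW} used surgery on null-homotopic knots to build degree one maps, and used fibrations to restrict domination. Long Dehn fillings are the source of the minimal manifolds of \cite{RW,BB}. We also rely on Calegari's length inequality \cite{Ca} and on the Dehn extensions of Agol and Liu \cite{AL}. What we add is a knot whose homotopy class eliminates every unwanted map that kills the meridian, and whose monodromy eliminates every unwanted map that does not.

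\medskip\noindent\textbf{Plan of the article.}
\S\ref{sec:comb} characterizes the tables of degrees (Theorem \ref{th:tables}) and deduces the structure of the order. \S\ref{sec:rec} states the underlying result, which lists all maps of non-zero degree from our manifolds to hyperbolic ones (Theorem \ref{th:maps}). \S\ref{sec:app} gives applications. Theorems \ref{th:tables} and \ref{th:maps} are proved in \S\ref{sec:proofs}, and \S\ref{sec:questions} collects open questions.

\section{A combinatorial presentation of the domination order}\label{sec:comb}

\subsection{The system of mapping degrees}

Manifolds are connected, oriented and of dimension $3$, unless they are called surfaces. We write $-N$ for $N$ with its orientation reversed. The following facts are classical.

\begin{prop}\label{prop:finite}
Let $M$ be a closed manifold.
\begin{enumerate}
\item {\rm(Gromov, Thurston \cite[Ch.~6]{Th})} If $N$ is closed and hyperbolic, then $D(M,N)$ is finite. If $M$ is also hyperbolic and $f\colon M\to N$ has degree $d\ne0$, then $\vol M\ge |d|\vol N$, with equality only if $f$ is homotopic to a covering.
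\item {\rm(Soma \cite{So})} $M$ dominates only finitely many closed hyperbolic manifolds.
\end{enumerate}
\end{prop}

Let $\HH$ be the countable set of hyperbolic rational homology spheres, up to orientation-preserving homeomorphism. By Proposition \ref{prop:finite}, the relation $1\in D(M,N)$ is a partial order $M\ge N$ on $\HH$, and each element has finitely many predecessors. Likewise, domination is a partial order on the set $\HH/\pm$ of unoriented classes. A map of non-zero degree is onto in rational homology, so every closed hyperbolic manifold dominated by an element of $\HH$ lies in $\HH$.

\subsection{Admissible tables}

A \emph{table} is a function $T$ that assigns a subset $T(N)\subseteq\Z$ to each $N\in\HH$. The table of $M\in\HH$ is
$$T_M(N)=\begin{cases} D(M,N) &\text{if } N\ne\pm M,\\ \{0\}&\text{if } N=\pm M.\end{cases}$$
The entries $D(M,\pm M)$ that we discard are contained in $\{0,\pm1\}$. A table is \emph{admissible} if it is the table of some $M\in\HH$.

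\begin{theo}\label{th:tables}
A table $T$ is admissible if and only if the following conditions hold:
\begin{enumerate}
\item each $T(N)$ is finite and contains $0$;
\item $T(N)=\{0\}$ for all but finitely many $N$;
\item $T(N)\cdot D(N,N')\subseteq T(N')$ for all $N,N'\in\HH$.
\end{enumerate}
Every admissible table is the table of infinitely many elements of $\HH$.
\end{theo}

A subset of a poset is a \emph{lower set} if it contains all predecessors of its elements. Define posets $\UU_0\subseteq\UU_1\subseteq\cdots$ by $\UU_0=\emptyset$ and
$$\UU_{n+1}=\{(S,j)\mid S\text{ a finite lower set of }\UU_n,\ j\in\N\},$$
where $x<(S,j)$ if and only if $x\in S$. Let $\UU$ be their union.

\begin{cor}\label{cor:order}
The set $\HH$, ordered by degree one maps, is isomorphic to $\UU$. So is the set $\HH/\pm$, ordered by domination.
\end{cor}

\begin{proof}
Let $S$ be a finite lower set of $\HH$, possibly empty. The table
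$$T(N)=\{0\}\cup\bigcup_{N'\in S}D(N',N)$$
satisfies conditions (1)--(3), and $1\in T(N)$ exactly when $N\in S$. By Theorem \ref{th:tables}, $S$ is the set of strict predecessors of a countable infinity of elements of $\HH$.

Put $\HH_0=\emptyset$, and let $\HH_{n+1}$ consist of the elements whose strict predecessors all lie in $\HH_n$. These sets exhaust $\HH$. An isomorphism $\HH_n\to\UU_n$ extends to $\HH_{n+1}\to\UU_{n+1}$: for each finite lower set $S\subseteq\HH_n$ not already treated, number the elements whose set of strict predecessors is $S$.

The same proof applies to $\HH/\pm$. If $S$ is a lower set for domination, then $T(N)\neq\{0\}$ exactly when $\pm N\in S$.
\end{proof}

For example, every element of $\HH$ has infinitely many immediate successors, and any two incomparable elements have infinitely many minimal upper bounds. Every countable poset whose elements have finitely many predecessors is isomorphic to a lower set of $\HH$. To see this, list its elements so that each comes after its predecessors, and choose their images one at a time.

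\section{The recognition of maps of non-zero degree}\label{sec:rec}

For $d\neq0$, let $d\cdot N$ be the connected sum of $|d|$ copies of $N$ if $d>0$, and of $-N$ if $d<0$. Fix closed hyperbolic manifolds $N_1,\dots,N_k$ ($k\ge0$, repetitions allowed), non-zero integers $d_1,\dots,d_k$, and any closed manifold $Y_0$. Put
\begin{equation}\label{eq:Y}
Y=Y_0\ \#\ d_1\cdot N_1\ \#\cdots\#\ d_k\cdot N_k .
\end{equation}
For a null-homologous knot $J\subset Y$, let $Y_p(J)$ be the result of $p$-surgery on $J$. Its first homology is $H_1(Y)\oplus\Z/p\Z$. We write $\sys X$ for the length of a shortest closed geodesic in a closed hyperbolic manifold $X$.

\begin{theo}\label{th:maps}
There is a null-homologous knot $J\subset Y$ with the following properties. For all large $p$, the manifold $M=Y_p(J)$ is hyperbolic and carries $\pi_1$-surjective maps $f_i\colon M\to N_i$ of degree $d_i$. Moreover, for maps $f\colon M\to X$ of non-zero degree onto closed hyperbolic manifolds:
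\begin{enumerate}
\item Given $\varepsilon>0$, if $p$ is large enough, then every such $f$ with $\sys X\ge\varepsilon$ is homotopic to a composition $M\xrightarrow{f_i}N_i\to X$.
\item If $Y$ is a rational homology sphere and $p$ is large enough, then every such $f$ is homotopic either to a composition $M\xrightarrow{f_i}N_i\to X$ or to an isometry.
\end{enumerate}
\end{theo}

In (2), the bound on $p$ does not depend on $X$. For every target covered by (1), and for every $X\ne\pm M$ in case (2), we obtain
\begin{equation}\label{eq:D}
D(M,X)=\{0\}\cup\bigcup_{i=1}^k d_i\,D(N_i,X).
\end{equation}

\section{Some applications}\label{sec:app}

\subsection{Prescribed and proscribed degrees}

In this subsection the first Betti numbers are arbitrary.

\begin{theo}\label{th:list}
Let $X_1,\dots,X_r$ be closed hyperbolic manifolds and let $A_1,\dots,A_r\subseteq\Z$. There is a closed manifold $M$ with $D(M,X_j)=A_j$ for all $j$ if and only if each $A_j$ is finite, contains $0$, and $A_i\cdot D(X_i,X_j)\subseteq A_j$ for all $i,j$. In that case infinitely many hyperbolic manifolds $M$ have this property.
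\end{theo}

\begin{proof}
The conditions are necessary by Proposition \ref{prop:finite} and composition of maps. Conversely, let the $(N_i,d_i)$ be all the pairs $(X_j,d)$ with $d\in A_j\setminus\{0\}$. Apply Theorem \ref{th:maps}(1) with $\varepsilon=\min_j\sys X_j$, and use \eqref{eq:D}.
\end{proof}

The set $D(N,N)$ is $\{0,\pm1\}$ if the hyperbolic manifold $N$ has an orientation-reversing isometry, and $\{0,1\}$ otherwise. The case $r=1$ therefore reads as follows.

\begin{cor}
Let $N$ be a closed hyperbolic manifold. If $N$ has no orientation-reversing isometry, the sets $D(M,N)$ are exactly the finite sets containing $0$. Otherwise they are exactly the finite sets $A$ with $0\in A=-A$. In both cases $M$ can be chosen hyperbolic.
\end{cor}

\noindent\textbf{Example.} Suppose that $N$ has no orientation-reversing isometry, and let $1\le s\le n$. Infinitely many hyperbolic manifolds map onto $N$ with every degree from $1$ to $n$ except $s$, and with no other non-zero degree.

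\subsection{Lens spaces and linking pairings}

Hyperbolic targets can be removed without disturbing the lens space targets studied in \cite{De}.

\begin{prop}
Let $Y_0$ be a rational homology sphere. For all large $p$ there is $M\in\HH$ with $H_1(M)\cong H_1(Y_0)\oplus\Z/p\Z$ that dominates no closed hyperbolic manifold other than $\pm M$. If $L$ is a lens space with $|H_1(L)|$ prime to $p$, then $M$ has a degree one map onto $L$ if and only if $Y_0$ has one.
\end{prop}

\begin{proof}
Apply Theorem \ref{th:maps}(2) with $k=0$. The linking pairing of $M$ is the orthogonal sum of that of $Y_0$ and a cyclic pairing of order $p$. So the two pairings have the same primary components at primes not dividing $p$. By \cite{HWZ}, a degree one map onto $L$ exists exactly when the pairing of $L$ is an orthogonal summand.
\end{proof}

\section{Proofs of Theorems \ref{th:tables} and \ref{th:maps}}\label{sec:proofs}

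\subsection{Preliminary results}

Let $X$ be closed and hyperbolic. It is aspherical, $\pi_1X$ is torsion-free, and the centralizer of any non-trivial element is cyclic. A map of non-zero degree onto $X$ sends the fundamental group onto a subgroup of finite index. Such a subgroup is non-abelian and has trivial centre.

If $z^p$ is a product of $g$ commutators, the stable commutator length of $z$ is at most $g/p$. Calegari's length inequality \cite{Ca} therefore gives the following.

\begin{lem}[Calegari]\label{lem:scl}
For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property. Let $X$ be closed and hyperbolic, and let $1\ne z\in\pi_1X$. If $z^p$ is a product of $g$ commutators and $g/p<\delta(\varepsilon)$, then $\sys X<\varepsilon$.
\end{lem}

Let $\gamma$ be a simple closed geodesic in $X$, let $\nu$ be a tubular neighbourhood of $\gamma$, and let $X'=X\setminus\operatorname{int}\nu$. The interior of $X'$ is hyperbolic of finite volume \cite{Ko}. Put $P=\pi_1\partial X'$ and let $\zeta\in P$ be the meridian of $\gamma$. For $m\ge1$, put $P^e=P+\Z\frac{\zeta}{m}$. Let $U$ be the mapping cylinder of the covering of tori corresponding to $P\subseteq P^e$. The \emph{Dehn extension} of denominator $m$ is the aspherical complex
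$$X^e=X'\cup_{\partial X'}U,\qquad \pi_1X^e=\pi_1X'*_PP^e .$$
The inclusion $X'\subset X^e$ is a rational homology equivalence, so $H_3(X^e;\Q)=0$. The inclusion $X'\subset X$ extends to a map $\iota\colon(X^e,U)\to(X,\nu)$ that kills $\zeta/m$.

\begin{lem}[Agol--Liu {\cite[Theorem 4.2]{AL}}]\label{lem:AL}
For every finitely presented group $G$ there is $\varepsilon(G)>0$ with the following property. If $\gamma$ has length less than $\varepsilon(G)$, then every homomorphism $G\to\pi_1X$ factors through $\iota_*\colon\pi_1X^e\to\pi_1X$ for some denominator $m$.
\end{lem}

The hypothesis in \cite{AL} is that $\gamma$ has a large embedded tube, which holds once $\gamma$ is short enough. We only use this lemma for groups with first Betti number one.

Let $\mathcal T$ be the Bass--Serre tree of the amalgam $\pi_1X^e$. Its vertices are of type $X'$ or of type $U$, and its edge stabilizers are conjugates of $P$.

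\begin{lem}\label{lem:abelian}
The group $\pi_1X^e$ is torsion-free, and every subgroup isomorphic to $\Z^2$ is conjugate into $P^e$.
\end{lem}

\begin{proof}
An amalgam of torsion-free groups is torsion-free. Since $P$ is malnormal in $\pi_1X'$, no non-trivial element fixes two edges at a vertex of type $X'$. So none fixes a line. A group $\Z^2$ with no fixed vertex would translate along a line, with non-trivial kernel. Hence it fixes a vertex. Finally, every $\Z^2$ in $\pi_1X'$ is conjugate into $P$.
\end{proof}

\subsection{The homotopy class of the knot}

Let $Y$ be as in \eqref{eq:Y} and put $\pi=\pi_1Y$. Let $q_i\colon Y\to N_i$ be the identity on each punctured summand of $d_i\cdot N_i$, and let it collapse the other summands. It has degree $d_i$. The induced homomorphism
$$\rho\colon\pi\longrightarrow\pi_1N_1\times\cdots\times\pi_1N_k$$
is onto.

\begin{lem}\label{lem:word}
There is an element $\omega\in[\pi,\pi]\cap\ker\rho$ with the following property. If a map of non-zero degree from $Y$ to a closed hyperbolic manifold kills $\omega$, then it factors up to homotopy through one of the maps $q_i$.
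\end{lem}

\begin{proof}
By Proposition \ref{prop:finite}(2), there is $\varepsilon_0>0$ such that $\sys X\geq\varepsilon_0$ for every closed hyperbolic $X$ dominated by $Y$. Put $\delta_0=\delta(\varepsilon_0)$.

The target of $\rho$ is finitely presented, so $\ker\rho$ has a finite set of normal generators. Let $x_1,\dots,x_r$ be the commutators of these elements with a finite generating set of $\pi$. Choose positive integers $n_j$ inductively so that $n_1+\dots+n_{j-1}<\delta_0n_j$. Define
$$\omega_0=1,\qquad \omega_j=x_j^{n_j}\omega_{j-1},\qquad \omega=\omega_r .$$

Let $\varphi\colon\pi\to\pi_1X$ be induced by a map of non-zero degree, and suppose $\varphi(\omega_j)=1$. Then $\varphi(x_j)^{n_j}$ is a product of $n_1+\dots+n_{j-1}$ commutators. By Lemma \ref{lem:scl}, $\varphi(x_j)=1$, and therefore $\varphi(\omega_{j-1})=1$.

So if $\varphi$ kills $\omega$, it kills every $x_j$. It then sends the normal generators of $\ker\rho$ into the centre of $\varphi(\pi)$, which is trivial. Thus $\varphi$ factors through $\rho$. The images of the factors $\pi_1N_i$ commute with each other. If two of them were non-trivial, each image would centralize a non-trivial element and so be cyclic. Then $\varphi(\pi)$ would be abelian, which is impossible. Hence $\varphi$ factors through a single $(q_i)_*$. Since $X$ is aspherical, the map factors through $q_i$ up to homotopy.
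\end{proof}

\subsection{The monodromy of the knot}

Call $\Psi\in{\rm Sp}(2g,\Z)$, with $g\ge1$, \emph{rigid} if:
\begin{enumerate}
\item[(a)] no positive power of $\Psi$ preserves a subspace of $\Q^{2g}$ other than $0$ and $\Q^{2g}$;
\item[(b)] $\Psi$ is not a $c$-th power in ${\rm Sp}(2g,\Z)$ for any $c\ge2$.
\end{enumerate}

\begin{lem}\label{lem:knot}
Let $Y$ be a rational homology sphere. Every element of the commutator subgroup of $\pi_1Y$ is represented, up to conjugacy, by a fibred knot whose homological monodromy is rigid. The complement of such a knot is hyperbolic.
\end{lem}

\begin{proof}
By a theorem of Harer \cite{Ha}, every such element is represented by a fibred knot $J$. Let $F$ be its fibre, of genus $g$, and $\langle\ ,\ \rangle$ the intersection form. Let $\Psi$ be the homological monodromy and $\Delta(t)=\det(t-\Psi)$. Since $|\Delta(1)|=|H_1(Y)|$, the number $1$ is not an eigenvalue, for this or any other fibred knot in $Y$. Write $\tau_w(x)=x+\langle x,w\rangle w$.

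\smallskip\noindent\textbf{Step 1: a move on fibred knots.}
Fix $y\in H_1(F)$ and $\eta=\pm1$. Plumb a Hopf band onto $F$ along a boundary-parallel arc. This adds a meridian of $J$ to the binding. The page becomes $F$ with a hole near $\partial F$, and the core $e_1$ of the band encircles the hole.

Now plumb a second Hopf band along an embedded arc from the hole to $J$. The new binding is a band sum of $J$ with its meridian, so it is a fibred knot homotopic to $J$. Dragging the hole around a loop in $F$ changes the class of the arc by any element of $H_1(F)$, modulo $e_1$. We can therefore arrange that the new fibre has homology $H_1(F)\oplus(\Z e_1+\Z e_2)$, an orthogonal sum with $\langle e_2,e_1\rangle=1$, and that the second core has class $w=y+e_2$. With suitable signs for the two bands, the new monodromy is
$$\Psi'=A\tau_w,\qquad A=\Psi\oplus\tau_{e_1}^{\eta}.$$
This is a rank one perturbation of $A$, so
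$$\det(t-\Psi')=\det(t-A)\bigl(1-\langle(t-A)^{-1}Aw,w\rangle\bigr).$$
The second summand of $A$ contributes $-\eta t/(t-1)^2$ to the inner product. Putting $R_y(t)=\langle(t-\Psi)^{-1}\Psi y,y\rangle$, we obtain
\begin{equation}\label{eq:char}
\det(t-\Psi')=\Delta(t)\bigl((t-1)^2+\eta t-(t-1)^2R_y(t)\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2: reducing the eigenspaces.}
Suppose that $y$ is orthogonal to no complex eigenspace of $\Psi$. Let $\alpha$ be an eigenvalue of $\Psi$, and choose $x'\in\ker(\Psi-\alpha^{-1})$ with $\langle y,x'\rangle\ne0$. If $\Psi'x=\alpha x$, then
$$(A-\alpha)x=-\langle x,w\rangle Aw.$$
Pairing with $x'$ gives $0$ on the left and $-\alpha\langle x,w\rangle\langle y,x'\rangle$ on the right. Hence $\langle x,w\rangle=0$. Since $\alpha\neq1$, we get
\begin{equation}\label{eq:eigen}
\ker(\Psi'-\alpha)=\ker(\Psi-\alpha)\cap y^{\perp},
\end{equation}
and the dimension drops by one.

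If $\alpha\ne1$ is not an eigenvalue of $\Psi$, then $A-\alpha$ is invertible, so $\dim\ker(\Psi'-\alpha)\le1$. After finitely many moves we may thus assume that $g\ge1$ and that every eigenspace of $\Psi$ is a line. Then $\Psi^2\ne1$, since otherwise $\Psi=-1$.

\smallskip\noindent\textbf{Step 3: irreducibility.}
If $t\neq0$ is not an eigenvalue, the quadratic form $y\mapsto R_y(t)$ has polar form
$$(y,y')\longmapsto t\,\bigl\langle(\Psi-\Psi^{-1})(t-\Psi)^{-1}(t-\Psi^{-1})^{-1}y,\,y'\bigr\rangle .$$
This is non-zero because $\Psi^2\neq1$. The form $y\mapsto\langle\Psi y,y\rangle$ is non-zero for the same reason. So we can choose an integral $y$, orthogonal to no eigenspace, such that:
\begin{itemize}
\item $\langle\Psi y,y\rangle\ne0$ and $R_y(1)\ne0$;
\item $R_y(\alpha)\ne0$ for every root $\alpha$ of $(t-1)^2\pm t$ that is not an eigenvalue.
\end{itemize}
Let $\eta$ be the sign of $R_y(1)$, and let $\Psi_n$ be the result of the move with the vector $ny$. By \eqref{eq:char}, its characteristic polynomial is
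$$\Delta_n=\mathcal A-n^2\mathcal B,\qquad \mathcal A=\bigl((t-1)^2+\eta t\bigr)\Delta,\qquad\mathcal B=(t-1)^2\Delta R_y .$$
The polynomials $\mathcal A$ and $\mathcal B$ have degrees $2g+2$ and $2g+1$.

They are coprime. Indeed, a common root is a root of $\Delta_1$, so by \eqref{eq:eigen} it is not a root of $\Delta$. It is then a root of both $(t-1)^2+\eta t$ and $R_y$, which we excluded. Moreover $\mathcal A/\mathcal B$ has odd degree, so it is not a square. Hence $\mathcal A-s^2\mathcal B$ is irreducible in $\Q[s,t]$. By Hilbert's irreducibility theorem, $\Delta_n$ is irreducible for infinitely many $n\geq1$. We consider only these $n$.

\smallskip\noindent\textbf{Step 4: rigidity.}
As $n\to\infty$ we have $\Delta_n/n^2\to-\mathcal B$. So $2g+1$ roots of $\Delta_n$ stay bounded and one root $\alpha_\infty$ tends to infinity. The trace shows that $\alpha_\infty=O(n^2)$.

The characteristic polynomial of $\Psi_n^j$ is a power of an irreducible polynomial. For large $n$ it has the simple root $\alpha_\infty^j$, whatever $j\geq1$ is. It is therefore irreducible, which proves (a).

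The function $(t-1)^2+\eta t-n^2(t-1)^2R_y(t)$ equals $\eta$ at $t=1$. Fix $C$ with $C^2|R_y(1)|>1$. For large $n$, the function has the opposite sign at $t=1+C/n$. So $\Delta_n$ has a real root $\alpha_0\in(1,1+C/n)$.

Suppose that $\Psi_n=B^c$, with $B$ integral and symplectic and $c\ge2$. Let $\beta$ be the eigenvalue of $B$ with $\beta^c=\alpha_0$. It is real, because $\alpha_0$ is a simple root. Let $\sigma=\pm1$ be its sign. The eigenvalues $\beta$ and $\beta^{-1}$ of $B$ lie within $C/n$ of $\sigma$. One other eigenvalue has modulus $|\alpha_\infty|^{1/c}=O(n)$, and the rest are bounded independently of $n$ and $c$. Hence $\det(B-\sigma)=O(1/n)$, uniformly in $c$. But this determinant is a non-zero integer, since $\Delta_n(\pm1)\ne0$. So (b) holds for large $n$.

\smallskip
Finally, by (a) no power of the monodromy preserves an essential non-peripheral curve. Such a curve would give an invariant line if non-separating, and the homology of one side would be a proper invariant subspace if separating. The monodromy is not periodic either. It is thus pseudo-Anosov, and the complement is hyperbolic by Thurston's theorem \cite{Ot}.
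\end{proof}

\subsection{Maps from the knot exterior}

\begin{lem}\label{lem:rigid}
Let $E$ be the exterior of a fibred knot with rigid homological monodromy in a rational homology sphere. Let $h\colon(E,\partial E)\to(X^e,U)$ be a map to a Dehn extension such that $h_*[E,\partial E]\ne0$ in $H_3(X^e,U;\Q)$. Then $h_*$ maps $\pi_1E$ isomorphically onto a conjugate of $\pi_1X'$.
\end{lem}

\begin{proof}
All homology has rational coefficients. Let $F$ be the fibre, $V=H_1(F)$, and $u\colon\pi_1E\to\Z$ the fibration class, which spans $H^1(E)$.

Since $H_3(X^e)=0$, the class $h_*[\partial E]$ is non-zero in $H_2(U)$. So $h_*$ embeds $\pi_1\partial E$ in $P^e$ with finite index. The restriction $H^1(X')\to H^1(\partial X')$ is non-zero, so there is a homomorphism $v\colon\pi_1X^e\to\Z$ that is non-zero on $P^e$. Then $v\circ h_*$ is a non-zero multiple of $u$. Put
$$H=h_*(\pi_1E),\qquad K=h_*(\pi_1F)=H\cap\ker v .$$
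The group $K$ is finitely generated. A generator $t$ of $H/K\cong\Z$ acts on $H_1(K)$, which is a quotient of $V$, and this action is induced by the monodromy.

\smallskip\noindent\textbf{Step 1: $X'$ fibres.}
The map $h$ lifts to the cover of $X^e$ with group $H$. By excision, the third homology of this cover relative to the preimage of $U$ has one generator for each compact component over $X'$. So there is such a component. In other words, some conjugate $\Pi$ of $\pi_1X'$ contains $H\cap\Pi$ with finite index.

The finitely generated group $K$ acts on $\mathcal T$ with finitely generated edge stabilizers. Its vertex stabilizers are therefore finitely generated. One of them is $K\cap\Pi$, which has finite index in $\Pi\cap\ker v$. Hence $v|_{\pi_1X'}$ is non-zero with finitely generated kernel. By Stallings' fibration theorem \cite{St1}, this kernel is the group of a fibre $F'$ of $X'$. The surface $F'$ has non-empty boundary and $\chi(F')<0$.

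\smallskip\noindent\textbf{Step 2: the cover with group $K$.}
Let $Z\to X^e$ be this cover and let $Z_U$ be the preimage of $U$. Then $Z$ is a graph of spaces over $\mathcal G=K\backslash\mathcal T$. Since $K\subseteq\ker v$, each piece over $X'$ has the form $S_a\times\R$, where the surface $S_a$ covers $F'$. Each piece over $U$ is homotopy equivalent to a circle or a point. The deck transformation $t$ permutes the pieces.

The group $\pi_1\mathcal G$ is finitely generated, so the union of the embedded cycles of $\mathcal G$ is a finite graph. Hence a power of $t$ acts trivially on $H_1(\mathcal G)$. This space is a quotient of $V$, so it vanishes by (a). Thus $\mathcal G$ is a tree, and $H_1(Z)$ is spanned by the homology of the pieces.

Let $I_a$ be the image of $H_1(S_a)$ in $H_1(S_a,\partial S_a)$. The image of $H_1(Z)$ in $H_1(Z,Z_U)$ is $\bigoplus_aI_a$. This is a quotient of $V$, so only finitely many $I_a$ are non-zero, and a power of $t$ preserves each of them. By (a), at most one $I_a$ is non-zero.

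Call a vertex $a$ \emph{terminal} if $S_a$ is compact with connected boundary. Such a surface has positive genus, because $\chi(S_a)<0$, and so $I_a\ne0$. Hence there is at most one terminal vertex.

\smallskip\noindent\textbf{Step 3: $h_*$ is injective.}
The space $H_2(Z,Z_U)$ has as a basis the classes of the compact surfaces $S_a$. Let $\xi$ be a non-zero element. Consider the finite forest in $\mathcal G$ formed by the vertices in the support of $\xi$, the edges at these vertices, and their endpoints. It has at least two leaves. A leaf of type $X'$ is terminal. At a leaf of type $U$ exactly one boundary circle of the support is attached. That circle is non-zero in the homology of the piece, so $\partial\xi\in H_1(Z_U)$ has a non-zero component there.

If $\partial\xi=0$, there would be two terminal vertices. Since $H_2(Z_U)=0$, it follows that $H_2(Z)=0$, and so $H_2(K)=0$.

Next let $\xi$ be the class of a lift of $h|_F$. Its boundary lies in a single piece. It is non-zero there, because $h_*$ is injective on $\pi_1\partial E$. So a terminal vertex exists, and $H_1(K)\ne0$. By (a), the surjection $V\to H_1(K)$ is an isomorphism.

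Thus $\pi_1F\to K$ is an isomorphism on rational $H_1$ and is onto on rational $H_2$. By Stallings' theorem \cite{St2}, it is injective on the quotients by the rational lower central series. Free groups are residually torsion-free nilpotent, so it is injective. Since $\ker h_*\subseteq\ker u=\pi_1F$, the homomorphism $h_*$ is injective.

\smallskip\noindent\textbf{Step 4: the image.}
Now $\pi_1E$ acts on $\mathcal T$ with abelian edge stabilizers. If it had no fixed vertex, $E$ would contain an essential surface with abelian fundamental group \cite{CS}. This is impossible, as $E$ is hyperbolic. So $H$ fixes a vertex.

This vertex is the one stabilized by $\Pi$, since otherwise the non-abelian group $H\cap\Pi$ would fix an edge. Hence $H$ has finite index in $\Pi$. By Mostow--Prasad rigidity, $h_*$ is induced, up to conjugacy, by a finite covering $E\to X'$. We may take the fibration of $E$ to be lifted from $X'$.

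Then $F$ covers $F'$, and $V\to H_1(F')$ is onto and non-zero. By (a) it is an isomorphism. So $\chi(F)=\chi(F')$, and $F\to F'$ has degree one. The covering $E\to X'$ is therefore cyclic, of some degree $c$, and the monodromy of $E$ is the $c$-th power of that of $X'$. By (b), $c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:maps}}

Let $J$ represent the element $\omega$ of Lemma \ref{lem:word}. If $Y$ is a rational homology sphere, choose $J$ by Lemma \ref{lem:knot}. Otherwise choose any representative with hyperbolic complement, which exists by Myers' theorem \cite{My}.

Let $E$ be the exterior of $J$, with meridian $\mu$ and longitude $\lambda$, and let $g$ be the genus of a Seifert surface. The manifold $M=Y_p(J)$ is obtained by filling $E$ along $s=\mu^p\lambda$. It is hyperbolic for large $p$ \cite{Th}. In $\pi_1M$, the element $\mu^p=\lambda^{-1}$ is a product of $g$ commutators.

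\smallskip\noindent\textbf{Case 1: maps that kill $\mu$.}
Let $\widehat E$ be $E$ with its boundary coned off. Collapsing the filling solid tori gives maps $Y\to\widehat E\leftarrow M$. They send the two fundamental classes to the same class, and
$$\pi_1\widehat E=\pi_1Y/\langle\!\langle \omega\rangle\!\rangle=\pi_1M/\langle\!\langle\mu\rangle\!\rangle .$$
For aspherical $X$, maps $M\to X$ that kill $\mu$ therefore correspond, up to homotopy, to maps $Y\to X$ that kill $\omega$. This correspondence preserves degrees and commutes with composition in the target. Let $f_i\colon M\to N_i$ correspond to $q_i$. It is $\pi_1$-surjective and has degree $d_i$. By Lemma \ref{lem:word}, every map of non-zero degree from $M$ to a closed hyperbolic manifold that kills $\mu$ factors through some $f_i$.

If $p>g/\delta(\varepsilon)$ and $\sys X\ge\varepsilon$, then every map $M\to X$ kills $\mu$, by Lemma \ref{lem:scl}. This proves (1).

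\smallskip\noindent\textbf{Case 2: maps that do not kill $\mu$.}
Assume that $Y$ is a rational homology sphere. Take $\varepsilon=\varepsilon(\pi_1E)$ as in Lemma \ref{lem:AL}, and $p>g/\delta(\varepsilon)$. Let $f\colon M\to X$ have non-zero degree, with $X$ closed and hyperbolic, and suppose that $z=f_*(\mu)\ne1$.

By Lemma \ref{lem:scl}, a shortest closed geodesic $\gamma$ of $X$ has length less than $\varepsilon$. It is simple. By Lemma \ref{lem:AL}, the composition $\pi_1E\to\pi_1M\to\pi_1X$ lifts to a homomorphism
$$\varphi\colon\pi_1E\longrightarrow\pi_1X^e .$$
The torsion-free group $\varphi(\pi_1\partial E)$ maps onto $\langle z\rangle\cong\Z$. If it were cyclic, it would map isomorphically, and so $\varphi(s)=1$. Then $f$ would factor through $X^e$ up to homotopy. Since $H_3(X^e;\Q)=0$, the degree of $f$ would be zero.

Hence $\varphi(\pi_1\partial E)\cong\Z^2$. By Lemma \ref{lem:abelian}, we may conjugate $\varphi$ so that it is induced by a map $h\colon(E,\partial E)\to(X^e,U)$.

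The curve $\iota h(s)$ lies in $\nu$ and is null-homotopic in $X$. It is therefore null-homotopic in $\nu$. So $\iota h$ extends to a map $M\to X$ that sends the filling solid torus into $\nu$. This extension induces $f_*$ up to conjugacy, so it is homotopic to $f$. As $\deg f\ne0$, we get $h_*[E,\partial E]\ne0$ in $H_3(X^e,U;\Q)$.

By Lemma \ref{lem:rigid}, after a further conjugation $\varphi$ is an isomorphism $\pi_1E\to\pi_1X'$. We may assume that it sends $\pi_1\partial E$ onto $P$. The element $\varphi(s)$ is primitive in $P$ and lies in the kernel $\langle\zeta\rangle$ of $P\to\pi_1X$. Thus $\varphi(s)=\zeta^{\pm1}$, and $f_*$ is an isomorphism. By Mostow rigidity, $f$ is homotopic to an isometry. Together with Case 1, this proves (2). \qed

\subsection{Proof of Theorem \ref{th:tables}}

\noindent\textbf{Necessity.} Conditions (1) and (2) follow from Proposition \ref{prop:finite}. For (3), let $d\in T_M(N)$ and $d'\in D(N,N')$ be non-zero. Then $dd'\in D(M,N')$. Since $N\ne\pm M$, we have $\vol N'\le\vol N<\vol M$. So $N'\ne\pm M$, and $dd'\in T_M(N')$.

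\smallskip\noindent\textbf{Sufficiency.} Let $(N_1,d_1),\dots,(N_k,d_k)$ be the finitely many pairs $(N,d)$ with $d\in T(N)\setminus\{0\}$. Apply Theorem \ref{th:maps}(2) with $Y_0=S^3$. The manifolds $M=Y_p(J)$ belong to $\HH$ for large $p$, and they are distinguished by the order of their first homology. So for large $p$ they differ from every $\pm N_i$, and $T(\pm M)=\{0\}$.

For $N\ne\pm M$, formula \eqref{eq:D} and condition (3) give $D(M,N)\subseteq T(N)$. The maps $f_i$ give the reverse inclusion. Hence $T_M=T$ for all large $p$. \qed

\section{Some questions}\label{sec:questions}

\noindent\textbf{Question 1} [Positive Betti number]. Do Theorem \ref{th:tables} and Corollary \ref{cor:order} hold for all closed hyperbolic $3$-manifolds? Theorem \ref{th:list} shows that no obstruction appears on any finite set of targets. The proof of Lemma \ref{lem:rigid} needs the class $v\circ h_*$ to be a multiple of the fibration class, and this is automatic only when $b_1(E)=1$.

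\smallskip\noindent\textbf{Question 2} [Prescribed linking pairing]. Our construction adds a cyclic summand of large order to the linking pairing, and it is this torsion that makes Lemma \ref{lem:scl} applicable. Can it be avoided? In particular, is the order on hyperbolic integral homology spheres isomorphic to $\UU$?

\smallskip\noindent\textbf{Question 3} [Other targets]. By \cite{Liu}, a closed manifold has degree one maps onto only finitely many closed manifolds. Which finite sets of targets occur, when all geometries are allowed? An answer must combine Theorem \ref{th:tables} with the relations between lens spaces that the monoid of linking pairings imposes \cite{De}.

\end{document}
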